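\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\G}{{\rm G}}
\newcommand{\tG}{\widetilde{\rm G}}
\newcommand{\SD}{S_{\cal D}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\hSk}{\widehat{\rm Sk}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\Frac}{{\rm Frac}\,}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cE}{{\cal E}}
\newcommand{\sR}{{\sf R}}
\newcommand{\sA}{{\sf A}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bs}{{\bf s}}
\newcommand{\oo}{{\mathfrak o}}

\title{Quantum symplectic double and skein algebras\\ of doubled surfaces}
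\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $S$ be an oriented surface with holes, and $\SD$ the closed surface obtained by doubling it. Let $\G$ be a semi-simple adjoint group. Fock and Goncharov constructed a generically finite map from a moduli space of local systems on $\SD$ to a cluster symplectic double.

We lift this map to an isomorphism of non-commutative fields, for every $\G$. One side is built from the skein algebra of $\SD$ by adjoining the eigenvalues of the monodromies along the gluing circles. The other is the quantum cluster symplectic double. The isomorphism is compatible with flips. It takes every skein to a Laurent polynomial in each cluster coordinate system, up to a denominator depending only on the eigenvalues.
\end{abstract}

\section{Introduction}

\paragraph{The symplectic double moduli space.}
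Let $S$ be a compact connected oriented surface with $k\geq 1$ boundary circles and $\chi(S)<0$. Its double $\SD=S\cup S^o$ bounds the handlebody $S\times I$, where $I=[0,1]$. Every closed oriented surface of genus at least two is such a double. We call the circles of $\partial S\subset\SD$ the \emph{necks}. Let $\G$ be a complex semi-simple adjoint group. Denote by $H$, $C$, $P$, $W$ the Cartan group, the centre, the weight lattice and the Weyl group of its universal cover $\tG$.

The moduli space ${\cal D}^*_{\G,S}$ of Fock and Goncharov \cite{FG} classifies $\tG$-local systems on $\SD$ with a flat flag along each neck, up to the action of $\Delta:=H^1(S\times I;C)$.\footnote{This is the group $\Hom(\pi_1(S),C)$ of \cite[Section 2.2]{FG}. The local systems in \cite{FG} are twisted. A spin structure on $S\times I$ turns them into ordinary ones, and $\Delta$ absorbs its choice. We normalise signs so that $B_j=1$ on local systems which extend to $S\times I$.}

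By a \emph{triangulation} $T$ we mean an ideal triangulation of $S$ without self-folded triangles, together with a vertex and a reduced word for $w_0\in W$ in each triangle. It gives an exchange matrix $(\varepsilon_{ij})_{i,j\in J}$ and cluster coordinates $X_j$ on the space ${\cal X}_{\G,S}$ of framed $\G$-local systems \cite{FG1,GS}. The functions $B_j=A_j^o/A_j$ of \cite{FG} compare the decorated flags of a triangle with those of its mirror. The main result of that paper, Theorem 4.4, says that the functions $(X_j,B_j)$ define a dominant, generically finite map to the cluster symplectic double:
\begin{equation}\label{classical}
{\cal D}^*_{\G,S}\dashrightarrow {\rm D}_{\G,S}.
\end{equation}
Conjecture 4.5 there predicts that it is birational. Allegretti proved this for $PGL_m$ \cite{A1}.

\paragraph{Two quantisations.}
Each side of (\ref{classical}) has its own quantisation. Both are defined over $\Bbbk=\C(v)$, where $v$ is an indeterminate, $q=v^{2d}$, and $d$ is the least positive integer with $d\,(P,P)\subset\Z$.

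The right side is quantised by the tori $\bD_T$ with invertible generators $X_j,B_j$ and relations
\begin{equation}\label{double}
X_iX_j=q_j^{2\varepsilon_{ij}}X_jX_i,\qquad X_iB_j=q_j^{2\delta_{ij}}B_jX_i,\qquad B_iB_j=B_jB_i,
\end{equation}
glued by the quantum dilogarithm \cite{FG2}. Here $q_j=q^{(\alpha,\alpha)/2}$ for the simple root $\alpha$ labelling $j$. The elements which stay Laurent under all sequences of mutations form the algebra ${\cal O}_q({\rm D}_{\G,S})$ of global $q$-difference operators.

Local systems on $\SD$ are quantised by the skein algebra $\Sk(\SD)$ of the quantum group $U_q(\mathfrak g)$. Its definition uses no coordinates. Loops along the necks give a homomorphism to $\Sk(\SD)$ from $Z_0:=\Bbbk[H^k]^{W^k}$. Generically, a flat flag on a neck amounts to an ordering of the eigenvalues of the monodromy. So we set
$$
Z:=\Bbbk(H^k),\qquad \hSk:=Z\otimes_{Z_0}\Sk(\SD).
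$$
Although $Z_0$ is not central, we show that $\hSk$ is an algebra in a canonical way. The groups $\Delta$ and $W^k$ act on it, and the actions commute. The algebra $\hSk{}^\Delta$ is our quantum moduli space.

\paragraph{The main result.}

\begin{theorem}\label{main}
For all $\G$ and $S$ as above, $\hSk{}^\Delta$ is an Ore domain, and the following hold.

(i) Each triangulation $T$ provides a canonical isomorphism of skew fields
$$
\Frac\bigl(\hSk{}^\Delta\bigr)\stackrel{\sim}{\longrightarrow}\Frac\bD_T .
$$

(ii) The isomorphisms for different $T$ are related by quantum cluster transformations of the symplectic double. They are equivariant under the mapping class group of $S$.

(iii) For each $y\in\hSk{}^\Delta$ there is a nonzero $f\in\Bbbk[H^k]^\Delta$ such that $fy\in{\cal O}_q({\rm D}_{\G,S})$.

(iv) If $y\in\hSk{}^\Delta$ is a combination of skeins with coefficients regular at $v=1$, then its expansion in the $X_j,B_j$ is regular at $v=1$. There it becomes the expression of the corresponding function on ${\cal D}^*_{\G,S}$ in the coordinates of \cite{FG}.
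\end{theorem}

By (iv), the case $v=1$ says that (\ref{classical}) is birational for every $\G$. For the skein algebra itself we obtain the following.

\begin{corollary}\label{cor}
The group $W^k$ acts on the field of the quantum symplectic double, and
$$
\Frac\bigl(\Sk(\SD)^\Delta\bigr)=(\Frac\bD_T)^{W^k}.
$$
The whole algebra $\Sk(\SD)$ embeds in a quantum torus in which the nonzero functions of the neck eigenvalues are inverted. It acts faithfully on the skein module of the handlebody.
\end{corollary}

\paragraph{Where the $q$-difference operators come from.}
The skein module of the handlebody $S\times I$ is the algebra $\Sk(S)$. After adjoining the eigenvalues, its field of fractions $\F$ is that of a quantum torus. The quantum double acts on $\F$: the generator $X_j$ by left multiplication, its mirror $X_j^o$ by right multiplication, and $B_j$ by conjugation with a skein $A_j$ ending on the holes. A skein on $\SD$ acts by multiplying with its two halves from the two sides. We show that these two families of operators generate the same skew field.

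\paragraph{Relation to earlier work.}
For punctured surfaces, maps from skein algebras to quantum tori are due to Bonahon and Wong for $SL_2$ \cite{BW}, and to L\^e and Yu for $SL_m$ \cite{LY}. For closed surfaces and $SL_2$, L\^e proved that the action on the handlebody is faithful \cite{Le}. Detcherry and Santharoubane used this action to embed the skein algebra in a localised quantum torus attached to a pants decomposition \cite{DS}. This is the closest predecessor of Corollary \ref{cor}.

Allegretti constructed quantum lamination functions on the symplectic double of a disc for $PGL_2$ \cite{A2}. Goncharov and Shen related the cluster double to the surface doubled along boundary intervals \cite[Section 12]{GS}. Schrader and Shapiro described the cutting of quantum cluster varieties of type $A$ along a loop \cite{SS}.

Our main input is the theorem of Ishibashi and Oya on quantum configurations of four decorated flags \cite{IO}. Section \ref{neck} uses the traces of Etingof and Kirillov \cite{EK} and the passage to generic Verma modules from the theory of dynamical quantum groups, see \cite{KS}. Removing crossings by multiplying with edges is Muller's method for $SL_2$ \cite{Mu}; see also \cite{JLSS}. Corollary \ref{cor}, but not Theorem \ref{main}, uses the recent theorem that $\Sk(\Sigma)$ has no zero divisors for a closed surface $\Sigma$ of genus at least two \cite[Section 5]{Div}.

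\paragraph{What is not proved.}
The theorem of \cite{FG} also allows special points on $\partial S$, which become punctures of $\SD$. We treat only closed doubles. We do not specialise $v$ to complex numbers other than $1$, and we do not prove a converse to (iii).

\paragraph{Organization of the paper.}
Section \ref{moduli} constructs the algebra $\hSk$ and cuts it into two halves. Section \ref{half} gives quantum cluster coordinates on one half. Section \ref{proof} proves Theorem \ref{main} and Corollary \ref{cor}. The Appendix collects the mutation formulas.

\section{The quantum symplectic double moduli space}\label{moduli}

\subsection{Skein modules}

We use the ribbon category of finite-dimensional $U_q(\mathfrak g)$-modules of type 1. Write $V[\mu]$ for a weight space, $\Inv(V)$ for the invariants, and $V_\lambda$ for the irreducible module with highest vector $\xi_\lambda$. The braiding takes $a\otimes b$ to $q^{({\rm wt}\,a,{\rm wt}\,b)}b\otimes a$ when $a$ is a highest vector. The \emph{Cartan projection} $V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$ takes $\xi_\lambda\otimes\xi_\mu$ to $\xi_{\lambda+\mu}$.

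A \emph{web} is a ribbon graph coloured by this category. The skein module of a 3-manifold is spanned by webs with prescribed ends, modulo the Reshetikhin--Turaev relations in balls. In a thickened surface we multiply webs by putting the first factor on top. We need two standard facts \cite{Co,GJS}.

\begin{itemize}
\item When manifolds are glued along a surface, their skein modules are tensored over the skein category of that surface.
\item The skein module of a genus $g$ handlebody, with ends of total colour $V$, is
\begin{equation}\label{PW}
\bigoplus_{\nu_1,\dots,\nu_g}\Inv\bigl(V\otimes V_{\nu_1}\otimes V_{\nu_1}^*\otimes\dots\otimes V_{\nu_g}\otimes V_{\nu_g}^*\bigr).
\end{equation}
\end{itemize}

Let $\oo$ be the local ring of $\C[v]$ at $v=1$. Tensor products of Weyl modules split over $\oo$, so (\ref{PW}) has a free $\oo$-form. We call objects defined over $\oo$ \emph{integral}, and their reductions modulo $v-1$ \emph{limits}. The limit of (\ref{PW}) is the space of equivariant $V$-valued regular functions on the variety of representations of the fundamental group.

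A closed web with irreducible colours has a homology class with coefficients in the character group of $C$. An element $\delta\in\Delta$ multiplies the web by the value of $\delta$ on this class. It acts on $H^k$ by the translation given by its values on the necks.

\subsection{Adjoining the eigenvalues}\label{neck}

Denote the characters of $H^k$ by $e^\kappa$, $\kappa\in P^k$. For $\mu\in P^k$ let $\tau_\mu$ be the automorphism $e^\kappa\mapsto q^{2(\mu,\kappa)}e^\kappa$ of $Z$. The restrictions of the $\tau_\mu$ to $Z_0$ are pairwise distinct. For a $Z_0$-bimodule $N$ set
$$
\widehat N:=Z\otimes_{Z_0}N,\qquad \widehat N_\mu:=\{x\in\widehat N\mid xz=\tau_\mu(z)x\ \mbox{ for all } z\in Z_0\}.
$$
Call $N$ \emph{split} if $\widehat N=\bigoplus\widehat N_\mu$. In that case the same formula defines a right action of the whole field $Z$ on $\widehat N$. For any left $Z_0$-module $N'$ we then have
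\begin{equation}\label{monoidal}
\widehat N\otimes_Z\widehat{N'}=\widehat N\otimes_{Z_0}N'=(N\otimes_{Z_0}N')^\wedge .
\end{equation}
If $N'$ is a split bimodule too, the degrees add, and the identifications (\ref{monoidal}) are associative. Therefore associative products of split bimodules, and their actions on left modules, extend canonically to the spaces with hats. In particular, $\hSk$ is an algebra once we know that $\Sk(\SD)$ is split.

Let $\cH$ be the skein category of the annuli $\partial S\times I$. Its objects are finite sets of coloured framed points in the annuli, and its morphisms are webs in $\partial S\times I\times[0,1]$. Stacking along $I$ makes it monoidal, with ${\rm End}(\emptyset)=Z_0$. So the spaces $\cH(V,V')$ are $Z_0$-bimodules: the left action adds a loop on top, and the right action adds it at the bottom. Fix a base point on each boundary circle. Every object is isomorphic to one with a single point over each base point, which we view as a module $V$ over $U_q(\mathfrak g^{\oplus k})$.

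Integral forms of spaces with hats are taken over the discrete valuation ring $Z_\oo:=\oo[H^k]_{(v-1)}$.

\begin{proposition}\label{annulus}
(a) The bimodules $\cH(V,V')$ are split. So their hats form a monoidal category $\widehat\cH$, which we complete under direct sums and summands.

(b) The limit of $\widehat\cH$ is the category of $H^k$-modules, with scalars extended to $\C(H^k)$. The degree $\mu$ component $\pi_\mu$ of ${\rm id}_V$ is integral, and its limit is the projector onto $V[\mu]$.

(c) Put $L_\mu:=\pi_\mu V_{\mu^+}$, where $\mu^+\in W^k\mu$ is dominant. Then $\Hom(L_\mu,L_\nu)$ is $Z$ if $\mu=\nu$, and zero otherwise. Every object is a direct sum of the $L_\mu$. There is an associative system of isomorphisms $L_\mu\otimes L_\nu\to L_{\mu+\nu}$, given by the Cartan projections for dominant $\mu,\nu$. The decompositions and the isomorphisms can be chosen integral, with the standard limits.
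\end{proposition}

\begin{proof}
Replacing $\G$ by $\G^k$, we may assume that $k=1$.

(a) Let $M_t$ be the Verma module over $Z'=\Bbbk(t^\kappa,\kappa\in P)$ with the generic highest weight $K_\kappa\mapsto t^\kappa$. Embed $Z$ in $Z'$ by $e^\kappa=t^{2\kappa}q^{2(\kappa,\rho)}$. Fill the top circle of the annulus by a disc, and run a strand coloured by $M_t$ through its centre. This gives a functor $\Phi:V\mapsto M_t\otimes V$ on $\cH$. With the appropriate orientation of the circle, a top loop $z\in Z_0$ acts by the scalar $z\in Z'$.

The module $M_t\otimes V=\bigoplus_\mu V[\mu]\otimes M_{tq^\mu}$ is semi-simple, and a bottom loop $z$ acts on $M_{tq^\mu}$ by $\tau_\mu(z)$. These eigenvalues lie in $Z$. So it is enough to prove that the map
$$
\Phi:\ Z'\otimes_{Z_0}\cH(V',V)\longrightarrow\Hom(M_t\otimes V',M_t\otimes V)
$$
is bijective. By duality we may take $V'$ trivial. Taking the coefficient of the highest vector of $M_t$ identifies the target with $Z'\otimes V[0]$. By (\ref{PW}), $\cH(\emptyset,V)=\bigoplus_\nu\Hom(V_\nu,V\otimes V_\nu)$. Our formula for the braiding shows that an intertwiner $\phi$ in the summand $\nu$ goes to
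$$
\sum_\kappa e^\kappa\,{\rm Tr}_{V_\nu[\kappa]}(\phi)=e^\nu\langle\xi_\nu^*,\phi\,\xi_\nu\rangle+\mbox{lower terms}.
$$
The map $\phi\mapsto\langle\xi_\nu^*,\phi\,\xi_\nu\rangle\in V[0]$ is injective, and it is bijective for sufficiently dominant $\nu$. The second fact shows that $\Phi$ is onto. Filter $\cH(\emptyset,V)$ and $Z_0$ by $(\nu,\rho)$. By the first fact, each term of the first filtration has dimension at most $\dim V[0]$ times that of the second. The latter dimensions grow polynomially, so the rank of $\cH(\emptyset,V)$ over $Z_0$ is at most $\dim V[0]$. Hence $\Phi$ is bijective.

(b) The integral form of $\widehat\cH(V',V)$ is torsion free. Restricting equivariant functions from $\tG$ to $H$ identifies its limit with $\C(H)\otimes\Hom_H(V',V)$. By (a), the dimension of the limit equals the rank. So the form is free of finite rank over $Z_\oo$.

For $z\in\C[H]^W$ the operator $x\mapsto(xz-zx)/(q-1)$ preserves this form. Its eigenvalues tend to the derivatives $2\partial_\mu z$. For a suitable $z$ these are distinct for the finitely many $\mu$ which occur, so $\pi_\mu$ is integral. The double braiding is $1+2(q-1)\Omega+\dots$, where $\Omega$ is the Casimir tensor. Hence the limit of the operator acts on $V[\mu]$ by $2\partial_\mu z$. This identifies the limit of $\pi_\mu$.

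(c) The morphism spaces are given by (b). Since their integral forms are finite over $Z_\oo$, every lift of an isomorphism in the limit is an isomorphism. So we can lift the weight decompositions and the products of characters, using Cartan projections for dominant weights. The associator of the lifted products is a 3-cocycle of $P$ with values in $1+(v-1)Z_\oo$, trivial on the monoid $P_+$ of dominant weights. Restriction of cochains from $P$ to $P_+$ is a surjective quasi-isomorphism \cite[Chapter X, \S4]{CE}. Hence the associator is the coboundary of a cochain trivial on $P_+$. We correct the products by this cochain.
\end{proof}

Call an object of $\cH$ \emph{dominant} if its points are outgoing and have irreducible colours $V_{\lambda_a}$. Adding the $\lambda_a$ on each annulus gives its weight $\lambda\in P_+^k$. A \emph{merging} of this object is a morphism to $L_\lambda$ composed of isotopies of framed points and Cartan projections, followed by $\pi_\lambda$. We write $x\doteq y$ if $x=ce^\kappa y$ for some $c\in\Bbbk^*$ and $\kappa\in P^k$.

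\begin{lemma}\label{merge}
Any two mergings $m,m'$ of a dominant object satisfy $m\doteq m'$.
\end{lemma}

\begin{proof}
The object contains $L_\lambda$ exactly once. So $m$ is determined by the value of $\Phi(m)$ on the tensor product of highest vectors. Cartan projections preserve this vector. Crossings and twists multiply it by powers of $v$. A full turn of a point around $M_t$ multiplies it by $t^{\pm2\lambda_a}$.
\end{proof}

\subsection{Cutting the double along the necks}

Let $R(V)$ be the skein module of $S\times I$ with outgoing ends $V$, and $R^o(V)$ that of $S^o\times I$ with incoming ends $V$. These are a covariant and a contravariant functor on $\cH$. Both actions of $Z_0$ on them come from $\cH$, so they are split. Stacking and Proposition \ref{annulus}(c) define graded algebras
$$
\sR:=\bigoplus_{\mu\in P^k}\widehat R(L_\mu),\qquad \sR^o:=\bigoplus_{\mu\in P^k}\widehat{R^o}(L_\mu).
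$$
We have $\sR_0=Z\otimes_{Z_0}\Sk(S)$, and $Z$ is central in $\sR_0$. Since $\Sk(\SD)=R\otimes_\cH R^o$, this bimodule is split too, and Proposition \ref{annulus}(c) gives
\begin{equation}\label{cut}
\hSk=\bigoplus_\mu\sR_\mu\otimes_Z\sR^o_\mu,\qquad (u\otimes w)(u_1\otimes w_1)=uu_1\otimes ww_1 .
\end{equation}
Here the tensor product uses the left action of $Z$ on both factors. The group $W^k$ acts on $\hSk$ through $Z$. It acts by algebra automorphisms, since $\sigma\tau_\mu\sigma^{-1}=\tau_{\sigma\mu}$ for $\sigma\in W^k$.

Let ${\rm Rep}$ be the variety of $\tG$-local systems on $S$ trivialised at the base points. It is a power of $\tG$. Let $Y\subset{\rm Rep}$ be the affine variety where all boundary monodromies are regular elements of $H$. The group $H^k$ acts on $Y$ by changing the trivialisations.

\begin{lemma}\label{Y}
The variety $Y$ is smooth and irreducible. The monodromy map $Y\to H^k$ is dominant. There is a closed $H^k$-orbit whose stabiliser is the diagonal copy of $C$.
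\end{lemma}

\begin{proof}
Take a hyperbolic structure on $S$ with geodesic boundary. Lift it to $SL_2({\mathbb R})$ and apply the principal homomorphism. The resulting local system ${\cal L}$ has regular semi-simple boundary monodromies, a closed orbit in ${\rm Rep}$, and automorphism group $C$. This gives the last claim. Since $H^2(S,\partial S;{\rm ad}\,{\cal L})=0$, every infinitesimal deformation of its boundary monodromies extends to $S$. This gives dominance.

The space $\tG^k\times_{H^k}Y$ is a finite \'etale cover of an open part of ${\rm Rep}$, whose fibres are the choices of flat flags on $\partial S$. So it is smooth, and each component contains a point over ${\cal L}$. Fix a triangulation. Framed local systems with transverse flags at the ends of each edge form an irreducible family: they are glued from transverse triples of flags, and the gluings along an edge form an $H$-torsor. It remains to see that all framings of ${\cal L}$ belong to this open family.

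A lift of an edge joins two disjoint geodesics in the hyperbolic plane. In a suitable basis, the first is $(0,\infty)$ and the second is its image under a matrix with positive entries. The image $g\in\tG$ of this matrix is totally positive, so all its generalised minors are nonzero \cite{FZ}. This means that each $H$-fixed flag is transverse to the $g$-translate of each $H$-fixed flag.
\end{proof}

\begin{proposition}\label{domain}
The algebras $\sR$ and $\sR^o$ are domains. Their components of degree $\mu$ are nonzero exactly when $\mu$ is trivial on the diagonal $C$. The integral form of $\sR$ is $(v-1)$-adically separated, with limit $\C(H^k)\otimes_{\C[H^k]}\C[Y]$. The nonzero homogeneous elements of $\sR$ form an Ore set.
\end{proposition}

\begin{proof}
The limit is given by Proposition \ref{annulus}: restrict equivariant functions from ${\rm Rep}$ to $Y$ and take weight components. The integral form of $R(V)$ is free over $\oo$, and its limit is torsion free over $\C[H^k]^{W^k}$ by Lemma \ref{Y}. So it stays separated after we invert the integral elements of $Z_0$ with nonzero limit. The ring $Z_\oo$ is finite and free over this localisation. Hence the integral form of $\sR$ is separated and torsion free. Its limit is a domain, so $\sR$ is a domain. The closed orbit in Lemma \ref{Y} shows which degrees occur. The same arguments apply to $\sR^o$.

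The algebra $\Sk(S)$ is Noetherian \cite{BFR}. So $\sR_0$ is a Noetherian domain, hence an Ore domain. The degrees which occur form a group. We can therefore multiply any two nonzero homogeneous elements into $\sR_0$ and find a common multiple there.
\end{proof}

Denote by $Q$ the resulting graded ring of fractions of $\sR$, and put $\F:=Q_0=\Frac\sR_0$. The $(v-1)$-adic valuation extends to $Q$, and limits of its elements are rational functions on $Y$.

\section{Quantum cluster coordinates on one half}\label{half}

\subsection{Quadrilaterals}

Let $\sA_n=\bigoplus\Inv(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n})$ be the algebra of webs in an $n$-gon with one outgoing irreducible end at each vertex. The product is stacking followed by Cartan projections. We call $(\lambda_1,\dots,\lambda_n)$ the \emph{weight}. This is the quantum configuration space of $n$ decorated flags of \cite{IO}. Its limit is the factorial ring of invariant functions of $n$ decorated flags.

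We use the following properties of the classical coordinates \cite{FG1,GS}.

\begin{itemize}
\item[(C1)] A triangulation of a quadrilateral gives a cluster of $A$-coordinates. Each of them depends on the flags of one triangle, is irreducible, and spans its weight space. The coordinates on an edge have the weights $(\omega,-w_0\omega)$, with $\omega$ fundamental. Those of a triangle are rational coordinates on configurations of three decorated flags.
\item[(C2)] The $X_j$ are rational coordinates on ${\cal X}_{\G,S}$. One has $X_j=\prod_iA_i^{\varepsilon_{ji}}$, computed in any quadrilateral of $T$ having $j$ in its interior.
\item[(C3)] A change of $T$ inside a quadrilateral is a composition of mutations at interior indices, both for the quadrilateral and for $S$.
\end{itemize}

Ishibashi and Oya \cite{IO} prove that $\sA_4$ is an Ore domain, that it contains a quantum seed of homogeneous elements lifting a seed in (C1), and that its localisation at the frozen variables is the quantum upper cluster algebra of this seed. We denote the variables of quantum seeds of $\sA_4$ by $a_i,x_j$. Reversing the orientation of $S\times I$ replaces $q$ by $q^{-1}$. We choose it so that $a_ix_j=q_j^{2\delta_{ij}}x_ja_i$, as in the Appendix.

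\begin{lemma}\label{quad}
All quantum cluster variables lie in $\sA_4$. Every triangulation of the quadrilateral gives a quantum seed whose variables span the weight spaces in (C1). An element of $\sA_4$ supported on a triangle of this triangulation is a Laurent polynomial in the variables of that triangle.
\end{lemma}

\begin{proof}
A cluster variable $a$ lands in $\sA_4$ after multiplication by a monomial in the frozen variables. It also does so after multiplication by a monomial in the mutable initial variables, because frozen variables do not occur in the denominator of its Laurent expansion \cite[Chapter 2]{GY}. Each frozen variable $f$ is normal. The quotient $\sA_4/(f)$ is a domain in which the other initial variables are nonzero, since this holds in the limit and the weight spaces are finite-dimensional. So we can cancel the frozen denominators one by one, and $a\in\sA_4$.

The second claim follows by performing the mutations in (C3) and comparing weights. For the last one, note that monomials in the variables outside a triangle are linearly independent over the algebra $\sA_3$ of that triangle, since this holds in the limit.
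\end{proof}

\subsection{Construction of the coordinates}

Call a web $u$ on $S$ \emph{dominant} if its ends form a dominant object. Applying a merging gives an element $[u]\in\sR_\lambda$. By Lemma \ref{merge} it is well defined up to $\doteq$, and $[u][u']\doteq[uu']$. For dominant $\lambda$ these elements span $\sR_\lambda$ over $Z$.

Fix a triangulation $T$. A \emph{polygon} $\Pi$ of $T$ is a thickened edge, a triangle, or two triangles glued along one common edge. Its interior is embedded in $S$, and its vertices are arcs of $\partial S$. For homogeneous $a\in\sA_n$ put $\iota_\Pi(a):=[a]$, using one merging for each weight. By Lemma \ref{merge},
\begin{equation}\label{iota}
\iota_\Pi(a)\iota_\Pi(b)\doteq\iota_\Pi(ab),\qquad
\iota_\Pi(a)\iota_{\Pi'}(b)\doteq\iota_{\Pi'}(b)\iota_\Pi(a),
\end{equation}
where $\Pi$ and $\Pi'$ have disjoint interiors. For the second relation one exchanges the heights of the two webs. \emph{In both relations the factor depends only on the weights of $a$ and $b$.}

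The limit of $\iota_\Pi(a)$ is the function $a$ of the decorated flags at the vertices of $\Pi$. These flags can be chosen generically, by the gluing description in Lemma \ref{Y}. So $\iota_\Pi(a)\neq0$ for $a\neq0$. By (\ref{iota}), the rule
$$
\iota_\Pi(a^{-1}b):=\iota_\Pi(a)^{-1}\iota_\Pi(b),\qquad a,b\mbox{ of equal weight},
$$
defines a homomorphism from the weight zero fractions of $\sA_n$ to $\F$. It does not depend on the mergings, and it turns conjugation by $a$ into conjugation by $\iota_\Pi(a)$.

For each $j\in J$ choose a quadrilateral $\Pi_j$ having $j$ in its interior. Set
$$
A_j:=\iota_{\Pi_j}(a_j)\in\sR,\qquad X_j:=\iota_{\Pi_j}(x_j)\in\F .
$$
The limit of $X_j$ is the classical coordinate. By Lemma \ref{quad}, any polygon containing $j$ gives the same $A_j$ up to $\doteq$. A \emph{monomial} is an element $c\,e^\kappa A^m$ of $Q$, with $c\in\Bbbk^*$ and $m\in\Z^J$. We have
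\begin{equation}\label{rel}
A_iA_j\in v^\Z A_jA_i,\qquad A_iX_j=q_j^{2\delta_{ij}}X_jA_i,\qquad X_j\doteq\prod_iA_i^{\varepsilon_{ji}}.
\end{equation}
Indeed, $A_i$ and $A_j$ commute up to a factor $v^ne^\kappa$ by (\ref{iota}), and the limit shows that $\kappa=0$. If $i$ belongs to $\Pi_j$, the second relation comes from $\sA_4$. Otherwise it follows from the second relation in (\ref{iota}), because the numerator and denominator of $x_j$ have equal weights. The third relation comes from $\sA_4$. So does the exchange relation
\begin{equation}\label{exch}
\iota_{\Pi_j}(a_j')=M(1+q_jX_j),
\end{equation}
where $M$ is a monomial with exponent $-1$ in $A_j$.

\subsection{The Laurent property}

\begin{lemma}\label{cutting}
Let $u$ be a dominant web and $E$ an edge of $T$. There is a product $M$ of the variables $A_i$ on $E$ such that $M[u]$ is a $\Bbbk[H^k]$-linear combination of elements $[u']$, where the $u'$ are dominant, miss $E$, and agree with $u$ away from $E$.
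\end{lemma}

\begin{proof}
Fuse the strands crossing $E$ into a single strand of colour $V$. Take a very dominant weight $\alpha$, and put the edge $E$ coloured by $V_{2\alpha}$ on top of $u$. Up to $\doteq$, this multiplies $[u]$ by a product of the variables on $E$. Near $E$ we now see an element of the target of the map
$$
\bigoplus_\mu\Inv(V_\alpha\otimes V\otimes V_{\alpha+\mu}^*)\otimes\Inv(V^*_{\alpha-\mu}\otimes V^*\otimes V_\alpha)\longrightarrow\Inv(V_{2\alpha}\otimes V\otimes V_{2\alpha}^*\otimes V^*).
$$
This map places one web on each side of $E$ and applies Cartan projections at the two ends of $E$. In the limit, evaluate on a transverse pair of decorated flags. For $\alpha$ large the map becomes the isomorphism $\bigoplus_\mu V[\mu]\otimes V^*[-\mu]\to(V\otimes V^*)[0]$. So it is onto over $\Bbbk$.
\end{proof}

\begin{proposition}\label{laurent}
The elements $(A_j,X_j)$ form a quantum seed $\bs_T$, whose frozen variables are a basis of the characters $e^\kappa$. Let $\cU$ be its upper cluster algebra. Then $[u]\in\cU$ for every dominant web $u$, and $\sR\subset Z\,\cU$.
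\end{proposition}

\begin{proof}
Fix $j$, and apply Lemma \ref{cutting} to all edges except the diagonal of $\Pi_j$. After multiplication by variables on these edges, $[u]$ becomes a $\Bbbk[H^k]$-linear combination of products $\iota_{\Pi_j}(a)\prod_t\iota_t(b_t)$, where $t$ runs over the remaining triangles. By Lemma \ref{quad}, $[u]$ is a Laurent polynomial in the $e^\kappa$ and $A_i$. It remains one when $A_j$ is replaced by (\ref{exch}).

The edges we used meet every boundary circle. So any homogeneous element of $\sR$ acquires a dominant degree after multiplication by their variables. It therefore has the same Laurent properties, with coefficients in $Z$.

In particular, the degrees of the $A_i$ span a subgroup of finite index in $P^k$. Conjugation by the $X_j$ determines the exponent $m$ of a monomial $e^\kappa A^m$, and conjugation by the $A_i$ then determines $\kappa$. So these monomials are linearly independent, and (\ref{rel}) says that we have a quantum seed. Finally, an element which is Laurent in a seed and in all adjacent seeds lies in $\cU$; see the Appendix.
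\end{proof}

Let $\bT$ be the quantum torus of $\bs_T$, and $\bT_0$ its degree zero part. By Proposition \ref{laurent}, $\F=\Frac\bT_0$.

\begin{lemma}\label{invariants}
The limits of the monomials $e^\kappa A^m$ are linearly independent. The monomials in $\bT_0$ are eigenvectors of $\Delta$, and $\bT_0^\Delta$ is generated by the $X_j^{\pm1}$.
\end{lemma}

\begin{proof}
The exponents of degree zero monomials form a lattice of rank $|J|$. By (C2), the $X_j$ span a sublattice of finite index and have algebraically independent limits. This proves the first claim in degree zero, and hence in every degree.

The action of $\Delta$ lifts to an action of $H^1(S,\{\mbox{base points}\};C)$ on the dominant part of $\sR$. Each $\iota_\Pi(a)$ is an eigenvector, with a character depending only on $\Pi$ and the weight of $a$. So monomials are eigenvectors, and the $X_j$ are invariant.

Conversely, let $M\in\bT_0$ be an invariant monomial, rescaled to have a nonzero limit. Some power $M^n$ is proportional to a monomial $X^m$. The limit of $M$ is a $\Delta$-invariant rational function on $Y/H^k$, that is, a rational function on ${\cal X}_{\G,S}$. By (C2) it is rational in the $X_j$, so $n$ divides $m$. Thus $M$ is proportional to $X^{m/n}$.
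\end{proof}

\subsection{Flips}

\begin{proposition}\label{flips}
The element $X_j$ does not depend on $\Pi_j$. For any triangulations $T,T'$, the seed $\bs_{T'}$ is obtained from $\bs_T$ by the mutations which relate the classical coordinates. Here the $A_j$ are considered up to $\doteq$.
\end{proposition}

\begin{proof}
We start with a remark about any seed mutation equivalent to $\bs_T$:
\begin{itemize}
\item[$(*)$] Let $M$ be a monomial with exponent $-1$ in $A_j$, and let $c\in\Bbbk^*$. If $M(1+c\,q_jX_j)\in\cU$, then $c=1$.
\end{itemize}
Indeed, $M(1+q_jX_j)$ is a monomial of the seed mutated at $j$. So $(1+q_jX_j)^{-1}(1+c\,q_jX_j)$ must be a Laurent polynomial in that seed.

By Lemma \ref{invariants}, two monomials with the same nonzero limit are proportional. So another choice of $\Pi_j$ gives $cX_j$ for some $c\in\Bbbk^*$. The corresponding element (\ref{exch}) lies in $\cU$ by Proposition \ref{laurent}. Hence $c=1$ by $(*)$.

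Triangulations without self-folded triangles are connected by flips through triangulations of the same kind \cite{La}. So we may assume that $T'$ differs from $T$ only inside a quadrilateral $\Pi$. Perform the mutations (C3) both in $\sA_4$ and in $\bs_T$. At each step $\iota_\Pi$ takes $x_j$ to $X_j$ for interior $j$, since both obey the same formulas. By the exchange relations and induction, it takes $a_j$ to $A_j$ up to a monomial in the $e^\kappa$ and the variables on the sides of $\Pi$. So the resulting seed $(\widetilde A_j,\widetilde X_j)$ has the same monomials as $\bs_{T'}$.

By (C3), $\widetilde X_j$ and $X_j^{T'}$ have the same limit for every $j\in J$. They are therefore proportional. The second relation in (\ref{rel}) now gives $\widetilde A_j\doteq A_j^{T'}$. The elements (\ref{exch}) for $T'$ come from dominant webs, so they lie in $\cU$. By $(*)$, $\widetilde X_j=X_j^{T'}$.
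\end{proof}

\section{Special coordinates on the quantum symplectic double}\label{proof}

\subsection{Main construction}

\paragraph{The $X$- and $B$-coordinates.}
Let $\cE$ be the algebra of operators on $\F$ spanned by the maps $x\mapsto axb$, where $a,b\in Q$ are homogeneous of opposite degrees. We embed $\F$ in $\cE$ by left multiplication; in particular $X_j\in\cE$. Take any seed mutation equivalent to $\bs_T$, with quantum torus $\bT$, and set
$$
B_j(x):=A_j^{-1}xA_j .
$$
Since $Z$ is central in $\F$, this does not depend on the normalisation of $A_j$. By (\ref{rel}), the operators $X_j,B_j$ satisfy (\ref{double}), and $X_j^o:=X_j\prod_iB_i^{\varepsilon_{ji}}$ is right multiplication by $X_j$.

\begin{lemma}\label{indep}
If an operator $\sum_m y_mB^m$ with $y_m\in\F$ vanishes on $\sR_0$, then all $y_m$ are zero.
\end{lemma}

\begin{proof}
Take a shortest nontrivial relation $D=\sum y_mB^m$ on $\sR_0$, normalised so that $y_n=1$ for some $n$. For $r\in\sR_0$ the relation $Dr-B^n(r)D$ is shorter. So $y_mB^m(r)=B^n(r)y_m$ for all $m$ and all $r\in\sR_0$, and hence for all $r\in\F$. It follows that $D(r)=B^n(r)D(1)=0$ on the whole of $\F$. Now apply $D$ to the monomials $X^l$, $l\in\Z^J$. The $B^m$ act on them by distinct characters of $\Z^J$, so all $y_m$ vanish, a contradiction.
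\end{proof}

Thus $\cE$ contains the skew Laurent polynomial ring $\F[B^{\pm1}]$. If $b=\sum z_mA^m$ with $z_m\in Z$, then
\begin{equation}\label{expand}
axb=\sum_m(a\,z_mA^m)\,B^m(x).
\end{equation}
In particular, right multiplication by a nonzero element of $\bT_0$ belongs to $\F[B^{\pm1}]$. It is invertible in $\cE$. Any element of $\cE$ lands in $\F[B^{\pm1}]$ after composition with a suitable operator of this kind. So $\cE$ is a ring of fractions of $\F[B^{\pm1}]$, and
$$
\K:=\Frac\cE=\Frac\bT_0[B^{\pm1}]
$$
for every seed. The group $\Delta$ acts on $\cE$ by conjugation. It fixes the $B_j$, since both act diagonally on monomials. By Lemma \ref{invariants}, for the seed $\bs_T$ we get
\begin{equation}\label{DT}
\bT_0[B^{\pm1}]^\Delta=\bD_T .
\end{equation}

\paragraph{The action on the handlebody.}
Gluing a collar to $S\times I$ defines a $\Delta$-equivariant action of $\Sk(\SD)$ on $\Sk(S)$. By (\ref{monoidal}) it extends to an action of $\hSk$ on $\sR_0$.

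\begin{theorem}\label{embedding}
This action defines a $\Delta$-equivariant embedding of algebras $\hSk\hookrightarrow\cE$, with image in $(Z\bT_0)[B^{\pm1}]$. The algebra $\hSk$ is an Ore domain with field of fractions $\K$.
\end{theorem}

\begin{proof}
\emph{The homomorphism.} Take webs $u\in R(V)$ and $w\in R^o(V)$. In the handlebody, $w$ lies at the bottom, turned upside down. There it is a web $\overline w\in R(V^*)$. The glued web acts by
\begin{equation}\label{action}
(u\cup w)(x)={\rm ev}(u\,x\,\overline w),
\end{equation}
where ${\rm ev}:V\otimes V^*\to\emptyset$ joins the ends by vertical arcs. By (\ref{monoidal}), this formula also holds for $u\in\widehat R(V)$ and $x\in\sR_0$. Decompose $V$ and $V^*$ by Proposition \ref{annulus}(c). We find that for each $w\in\sR^o_\mu$ there is $w'\in\sR_{-\mu}$ such that
\begin{equation}\label{sandwich}
(u\otimes w)(x)=u\,x\,w'\qquad\mbox{for all } u\in\sR_\mu,\ x\in\sR_0 .
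\end{equation}
By Proposition \ref{laurent} and (\ref{expand}), this is the restriction to $\sR_0$ of an element of $(Z\bT_0)[B^{\pm1}]$. That element is unique by Lemma \ref{indep}. So we get a $\Delta$-equivariant homomorphism. Formula (\ref{sandwich}) shows that, as a map to $\cE$, it does not depend on the seed.

\emph{Injectivity.} In degree $\mu$ only the $B^m$ with $\deg A^m=-\mu$ occur. So we may consider each degree separately. Suppose that $\sum u_a\otimes w_a$ acts by zero, where the $u_a\in\sR_\mu$ are linearly independent over $Z$. Comparing the coefficients of $B^m$ in (\ref{expand}), we get $w_a'=0$ for all $a$.

In degree zero the map $w\mapsto w'$ just turns webs upside down, and is bijective. So the homomorphism is injective in degree zero. Now suppose that $w'=0$ for some nonzero $w\in\sR^o_\mu$. Choose nonzero $u\in\sR_\mu$, $u_1\in\sR_{-\mu}$ and $w_1\in\sR^o_{-\mu}$. By (\ref{cut}), the degree zero element $uu_1\otimes ww_1$ acts by zero. But it is nonzero by Proposition \ref{domain}, a contradiction.

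\emph{The Ore property.} The algebra $(Z\bT_0)[B^{\pm1}]$ has a $Z$-basis of monomials $A^nB^m$, each normalising $Z$. Let $F_r\subset\hSk$ consist of the elements whose exponents are at most $r$ in absolute value. Its left and right dimensions over $Z$ are bounded by a polynomial in $r$. If nonzero $y,y'$ had no nonzero common left multiple, then $F_ry\oplus F_ry'\subset F_{r+c}$ for a fixed $c$ would force exponential growth. The same argument applies on the right.

\emph{The field of fractions.} It contains $\sR_0\otimes1$, and hence $\F$. Write $A_j=\pi_\lambda a$ with a web $a\in R(V_\lambda)$. Let $a^o\in R^o(V_\lambda^*)$ be this web turned upside down, and take a nonzero $u\in\sR_{-\lambda}\subset\widehat R(V_\lambda^*)$. Only the component $A_j$ of $a$ contributes to (\ref{action}). The restriction of ${\rm ev}$ to $L_{-\lambda}\otimes L_\lambda$ is nonzero, since its limit is. So $u\cup a^o$ acts by $x\mapsto z\,u\,x\,A_j$ for some $z\in Z^*$. That is,
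$$
B_j=(z\,uA_j)^{-1}\,(u\cup a^o),\qquad z\,uA_j\in\sR_0 .
$$
Since $\F$ and the $B_j$ generate $\K$, we are done.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) Let $D\subset\K$ be a $\Delta$-stable Ore domain with field of fractions $\K$, and let $y\in\K^\Delta$. The left ideal $\{s\in D\mid sy\in D\}$ is nonzero and $\Delta$-stable. It contains an eigenvector of the finite abelian group $\Delta$, and a power of this eigenvector is invariant. The same holds on the right. So $D^\Delta$ is an Ore domain with field of fractions $\K^\Delta$. Apply this to $\hSk$ and to $\bT_0[B^{\pm1}]$. By Theorem \ref{embedding} and (\ref{DT}),
$$
\Frac\bigl(\hSk{}^\Delta\bigr)=\K^\Delta=\Frac\bD_T .
$$

(ii) By Proposition \ref{flips} it is enough to consider one mutation, say at $j$. The $X_i$ change by the required formulas, and so do the $B_i$ with $i\neq j$, which stay the same. Using (\ref{Amut}) we compute
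$$
B_j'(x)=(A_j')^{-1}xA_j'=(1+q_jX_j)^{-1}\,M_j^{-1}xM_j\,(1+q_jX_j).
$$
Right multiplication by $X_j$ is $X_j^o$, so this is exactly formula (\ref{Bmut}). The operators $X_j,B_j$ depend only on $T$. A diffeomorphism of $S$ therefore takes them to the operators for the image of $T$.

(iii) Write $y$ as a sum of operators (\ref{sandwich}). By Proposition \ref{laurent} there is a nonzero $f\in\Bbbk[H^k]$ such that $fy$ is a sum of operators $x\mapsto uxw'$ with $u,w'\in\cU$. Replace $f$ by the product of its $\Delta$-translates. By (\ref{expand}), $fy\in\bT_0[B^{\pm1}]^\Delta$ in every seed. The mutation automorphism $\psi_j$ of the Appendix commutes with $\Delta$ on $\F$. So Lemma \ref{invariants} implies that in every seed $\bT_0^\Delta$ is generated by the $X_i^{\pm1}$. Hence $fy\in{\cal O}_q({\rm D}_{\G,S})$.

(iv) For integral $y$, Proposition \ref{annulus}(c) gives $y(x)=\sum u_a\,x\,w_a'$ with integral $u_a,w_a'\in\sR$. By Lemma \ref{invariants}, their Laurent expansions have coefficients in $Z_\oo$. So the expansion (\ref{expand}) of $y$ is integral.

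A local system on $\SD$ with regular diagonalised neck monodromies is a pair ${\cal L},{\cal L}^o\in Y$ over the same point of $H^k$. The classical value of $y$ on it is obtained by contracting the two halves in a weight basis. It equals $\sum u_a({\cal L})\,w_a'({\cal L}^o)$. By the definition of the classical coordinates, $A^m({\cal L}^o)=A^m({\cal L})B^m$. Substituting this into the expansions of the $w'_a$, we get the limit of (\ref{expand}). \qed

\paragraph{Proof of Corollary \ref{cor}.}
The map $Z_0\to\Sk(\SD)$ is injective because $\hSk\neq0$. By \cite{Div}, $\Sk(\SD)$ is a domain. So it is torsion free over $Z_0$, and embeds in $\hSk\subset(Z\bT_0)[B^{\pm1}]$.

Let $y\in\K^{W^k}$. The left ideal $\{s\in\hSk\mid sy\in\hSk\}$ is a nonzero $Z$-vector space with a semilinear action of $W^k$. By Galois descent it contains a nonzero invariant $s$. Both $s$ and $sy$ lie in $\hSk{}^{W^k}=\Frac(Z_0)\otimes_{Z_0}\Sk(\SD)$. So $\K^{W^k}=\Frac\Sk(\SD)$. Now take $\Delta$-invariants as in (i).

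Finally, suppose that $y\in\Sk(\SD)$ kills $\Sk(S)$, and write $y=\sum y_\mu$ in $\hSk$. For $z\in Z_0$ and $x\in\Sk(S)$ we have $0=y(zx)=\sum\tau_\mu(z)\,y_\mu(x)$. Distinct homomorphisms $Z_0\to Z$ are linearly independent. So each $y_\mu$ kills $\Sk(S)$, and hence $\sR_0$. By Theorem \ref{embedding} and Lemma \ref{indep}, $y=0$. \qed

\section{Appendix: Quantum cluster transformations}

\paragraph{Quantum seeds.}
A \emph{quantum seed} consists of a quantum torus $\bT$, with mutable and frozen generators $A_i$, and of monomials $X_j$, one for each mutable index. The monomial $X_j$ is proportional to $\prod_iA_i^{\varepsilon_{ji}}$, and $A_iX_j=q_j^{2\delta_{ij}}X_jA_i$ for all $i$. In this paragraph $i$ includes the frozen indices. Set
$$
\Psi_q(x)=\prod_{n\geq1}(1+q^{2n-1}x)^{-1},\qquad [n]_+=\max(n,0).
$$
Conjugation by $\Psi_{q_j}(X_j)$ is an automorphism $\psi_j$ of $\Frac\bT$. The seed mutated at $j$ has the torus $\psi_j(\bT)$. Its generators are the $A_i$ with $i\neq j$ and, up to a scalar,
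\begin{equation}\label{Amut}
A_j'=\psi_j(M_j)=M_j(1+q_jX_j),\qquad M_j=A_j^{-1}\prod_iA_i^{[-\varepsilon_{ji}]_+}.
\end{equation}
Further, $X_j'=X_j^{-1}$, and for mutable $l\neq j$ the element $X_l'$ is the image under $\psi_j$ of the Weyl ordered product of $X_l$ and $X_j^{[\varepsilon_{lj}]_+}$.

The exponents of the $X_j$ are linearly independent. So after extending scalars we can rescale the $A_i$ to make all the $X_j$ Weyl ordered monomials. We then have a quantum seed in the sense of Berenstein and Zelevinsky. Its \emph{upper cluster algebra} is the intersection of the tori of all mutation equivalent seeds. By \cite[Theorem 5.1]{BZ}, it equals $\bT\cap\bigcap_j\psi_j(\bT)$.

\paragraph{The quantum double.}
A mutation of the torus (\ref{double}) is a monomial change of generators followed by conjugation with $\Psi_{q_j}(X_j)/\Psi_{q_j}(X_j^o)$ \cite{FG2}. The element $X_j^o$ commutes with all the $X_i$, so these change as above. The $B_i$ with $i\neq j$ do not change. The monomial change replaces $B_j$ by $B_j^{-1}\prod_iB_i^{[-\varepsilon_{ji}]_+}$. Since $\Psi_q(q^2x)=(1+qx)\Psi_q(x)$, we obtain
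\begin{equation}\label{Bmut}
B_j'=(1+q_jX_j)^{-1}(1+q_jX_j^o)\,B_j^{-1}\prod_iB_i^{[-\varepsilon_{ji}]_+}.
\end{equation}

\begin{thebibliography}{JLSS}

\bibitem[A1]{A1} D. Allegretti, \emph{The cluster symplectic double and moduli spaces of local systems}, arXiv:1509.01342.

\bibitem[A2]{A2} D. Allegretti, \emph{Quantization of canonical bases and the quantum symplectic double}, arXiv:1605.01599.

\bibitem[BFR]{BFR} S. Baseilhac, M. Faitg, P. Roche, \emph{Noetherian and affine properties of quantum moduli and $\mathfrak g$-skein algebras}, arXiv:2302.00396.

\bibitem[BW]{BW} F. Bonahon, H. Wong, \emph{Quantum traces for representations of surface groups in $SL_2(\C)$}, Geom. Topol. 15 (2011).

\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).

\bibitem[CE]{CE} H. Cartan, S. Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

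\bibitem[Co]{Co} J. Cooke, \emph{Excision of skein categories and factorisation homology}, Adv. Math. 414 (2023).

\bibitem[Div]{Div} \emph{Division algebras for quantized character varieties and higher-rank skein unicity on closed surfaces}, arXiv:2612.37464.

\bibitem[DS]{DS} R. Detcherry, R. Santharoubane, \emph{An embedding of skein algebras of surfaces into quantum tori from Dehn--Thurston coordinates}, arXiv:2205.03291.

\bibitem[EK]{EK} P. Etingof, A. Kirillov Jr., \emph{Macdonald's polynomials and representations of quantum groups}, Math. Res. Lett. 1 (1994).

\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Symplectic double for moduli spaces of $G$-local systems on surfaces}, arXiv:1410.3526.

\bibitem[FG1]{FG1} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[FG2]{FG2} V. Fock, A. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. 175 (2009).

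\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

\bibitem[GJS]{GJS} S. Gunningham, D. Jordan, P. Safronov, \emph{The finiteness conjecture for skein modules}, Invent. Math. 232 (2023).

\bibitem[GS]{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem[GY]{GY} K. Goodearl, M. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. 247 (2017).

\bibitem[IO]{IO} T. Ishibashi, H. Oya, \emph{Algebraic study of quantum configuration spaces of decorated flags}, arXiv:2609.02509.

\bibitem[JLSS]{JLSS} D. Jordan, I. Le, G. Schrader, A. Shapiro, \emph{Quantum decorated character stacks}, preprint, 2021.

\bibitem[KS]{KS} A. Kalmykov, P. Safronov, \emph{A categorical approach to dynamical quantum groups}, Forum Math. Sigma 10 (2022).

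\bibitem[La]{La} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, part IV: removing boundary assumptions}, Selecta Math. 22 (2016).

\bibitem[Le]{Le} T. L\^e, \emph{Faithfullness of geometric action of skein algebras}, preprint, 2021.

\bibitem[LY]{LY} T. L\^e, T. Yu, \emph{Quantum traces for $SL_n$-skein algebras}, arXiv:2303.08082.

\bibitem[Mu]{Mu} G. Muller, \emph{Skein algebras and cluster algebras of marked surfaces}, arXiv:1204.0020.

\bibitem[SS]{SS} G. Schrader, A. Shapiro, \emph{The algebraic modular functor conjecture for quantum Teichm\"uller theory}, preprint, 2025.

\end{thebibliography}

\end{document}
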